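\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\Za}{\mathbb{Z}[\alpha]}
\newcommand{\oo}{\mathcal{O}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Log}{Log}

\begin{document}

\title[Finite factorization in algebraic monogenic semidomains]{Finite factorization in algebraic monogenic semidomains: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dani, Gotti, Li, and Paladiya determined the algebraic numbers $\alpha$ for which $S_\alpha=\nn_0[\alpha]$ has the finite factorization property. We give a short proof of their full characterization from the product formula, Dirichlet's $S$-unit theorem, and P\'olya's theorem in one variable. We first use radix expansions in a suitable base to show that $S_\alpha$ contains a translate of a certain ball of $\Za$. This one statement replaces both the approximation theorem and the classification of additive valuation monoids used in the original proof. We then decide finite factorization by counting places. Finally, we recover the equivalence of bounded factorization and the ACCP.
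\end{abstract}

\maketitle

\section{Introduction}

The bounded and finite factorization properties were introduced for integral domains by Anderson, Anderson, and Zafrullah~\cite{AAZ90}, and Halter-Koch~\cite{fHK92} carried them over to cancellative monoids. They are now studied in semirings as well, where the first examples to consider are the monogenic semidomains
\[
	S_\alpha:=\{f(\alpha): f(x)\in\nn_0[x]\},\qquad \alpha\in\cc.
\]

The additive monoid of $S_\alpha$ was investigated by Chapman, Gotti, and Gotti~\cite{CGG20} for rational $\alpha$ and by Correa-Morris and Gotti~\cite{CG22} for algebraic $\alpha$. Chen, Gotti, Lu, and Yao~\cite{CGLY26} showed that, for algebraic $\alpha\in(0,1)$, it is a valuation monoid exactly when $\alpha^{-1}$ is a Perron number with no other positive conjugate. The same numbers had appeared in the work of Handelman~\cite{dH92} on companion matrices.
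\smallskip

The multiplicative monoid was studied by Campanini and Facchini~\cite{CF19} in the transcendental case. Deng, Gotti, and Zeng~\cite{DGZ26} characterized finite factorization for rational generators; see also the sequel by Gotti, Karumbu, Kim, and Wang~\cite{GKKW26}. Dani, Gotti, Li, and Paladiya~\cite{DGLP26} treated arbitrary algebraic generators. Their main result, \cite[Theorem~6.9]{DGLP26}, decides the finite factorization property in the only difficult case, where the largest positive conjugate of $\alpha$ lies in $(0,1)$. Their proof is the only one we know. It relies on an approximation theorem of Nussbaum and Walsh~\cite{NW98}, on the classification in~\cite{CGLY26}, on a criterion of Anderson and Mullins~\cite{AM96}, and on a theorem of Boyd~\cite{dB94}.
\smallskip

The purpose of this paper is to prove that result, stated below as Theorem~\ref{thm:main}, from textbook material. The first three of these tools are no longer needed, and we include a short proof of the fourth. We begin in Section~\ref{sec:additive} with the main new step. We expand elements of $\Za$ in a base $\theta=k\alpha^n$ chosen so that, by the pigeonhole principle, finitely many digits suffice. This yields a membership criterion for $S_\alpha$, and the part of~\cite{CGLY26} that we need follows from it in a few lines. We then collect three facts about units in Section~\ref{sec:units}. Finally, in Section~\ref{sec:ff}, a direct use of the product formula replaces the subspace criterion and the dimension computations of~\cite{DGLP26}.
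\smallskip

Several ingredients are adapted from~\cite{DGLP26} and are proved again here: the norm and the inequality~\eqref{eq:inner}, the way P\'olya's theorem is applied, the content of Section~\ref{sec:units}, the factorizations $h^2=(hq)(hq^{-1})$, and the closing count of places. Repeated division by an expanding base is a standard device in the theory of number systems; see, for instance, \cite{ATZ15} and its references.

\section{Preliminaries}

In this section, we fix notation and state the classical results that we use.

\subsection{General Notation}

We write $\nn$ and $\nn_0$ for the positive and the nonnegative integers. For an algebraic number $\alpha$, we let $m_\alpha(x)$ be its minimal polynomial over $\qq$, and we let $\omega_\alpha(x)\in\zz[x]$ be the primitive positive multiple of $m_\alpha(x)$. The set of exponents occurring in a polynomial $f$ is $\supp f$. A \emph{Perron number} is a real algebraic integer $\lambda>1$ all of whose other conjugates have modulus less than $\lambda$.

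\subsection{Number Fields and Places}

Let $L$ be a number field with ring of integers $\oo_L$. For a place $v$ of $L$, let $n_v$ be the local degree, and normalize $|\cdot|_v$ so that it extends the ordinary or a $p$-adic absolute value of $\qq$. The \emph{product formula} states that $\sum_v n_v\log|y|_v=0$ for all $y\in L^\times$. The archimedean absolute values are the maps $y\mapsto|\sigma(y)|$ for embeddings $\sigma\colon L\to\cc$, and two embeddings define the same place if and only if they are equal or complex conjugate. We identify finite places with nonzero prime ideals of $\oo_L$. For the following theorem, see~\cite{jN99}.

\begin{theorem}[Dirichlet's $S$-unit Theorem]\label{thm:dirichlet}
Let $\Sigma$ be a finite set of places of $L$ containing the archimedean ones. The map $\Log u:=(\log|u|_v)_{v\in\Sigma}$ sends the group $\{u\in L^\times:|u|_v=1\text{ for all }v\notin\Sigma\}$ of $\Sigma$-units onto a full lattice in the hyperplane $\{\xi\in\rr^\Sigma:\sum_v n_v\xi_v=0\}$.
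\end{theorem}

Suppose that $L=\qq(\alpha)$. A finite place $v$ is a \emph{denominator prime} of $\alpha$ if $|\alpha|_v>1$. Let $\Sigma_\alpha$ consist of the archimedean places and the denominator primes, so that $|y|_v\le1$ whenever $y\in\Za$ and $v\notin\Sigma_\alpha$. We use two standard finiteness facts.
\begin{enumerate}
	\item[(F1)] \emph{A subset of $\Za$ that is bounded at every $v\in\Sigma_\alpha$ is finite.} Indeed, after multiplication by a fixed positive integer, it consists of elements of $\oo_L$ with bounded conjugates.
	\smallskip

	\item[(F2)] \emph{If $A$ is a subring of $L$ and $a\in A$ is nonzero, then $A/aA$ is finite.} Indeed, $aA$ contains some $m\in\nn$. Any finitely many elements of $A$ generate a free abelian group of rank at most $[L:\qq]$, so they meet at most $m^{[L:\qq]}$ classes modulo $mA$.
\end{enumerate}

\subsection{Factorization}

Divisibility in $S_\alpha$ refers to the multiplicative monoid $S_\alpha^*:=S_\alpha\setminus\{0\}$, whose group of units is $S_\alpha^\times$. Suppose that $S_\alpha$ is atomic, that is, every nonunit of $S_\alpha^*$ is a product of irreducibles. Then $S_\alpha$ is a \emph{finite factorization semidomain} (FFS) if each nonunit has finitely many such factorizations up to order and associates, and it is a \emph{bounded factorization semidomain} (BFS) if the factorizations of each nonunit have bounded length. By \cite[Corollary~2]{fHK92}, an arbitrary $S_\alpha$ is an FFS if and only if every element of $S_\alpha^*$ has finitely many divisors up to associates. Every FFS is a BFS, every BFS satisfies the ascending chain condition on principal ideals (ACCP), and the ACCP implies atomicity.

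\subsection{Polynomials}

We need P\'olya's theorem~\cite{gP28} only in one variable: if $P\in\rr[x]$ is positive on $[0,\infty)$, then $(1+x)^NP(x)$ has nonnegative coefficients for some $N\in\nn$.

The next lemma is due to Boyd~\cite{dB94} for roots of maximal modulus and to Ferguson~\cite{rF97} in general. The Galois action used in the proof is a familiar tool for studying relations among conjugates (cf.~\cite{jD97}).

\begin{lemma}\label{lem:circle}
Let $\alpha>0$ be algebraic, and set $g:=\gcd\supp m_\alpha$. Then $\rho^g=\alpha^g$ for every conjugate $\rho$ of $\alpha$ with $|\rho|=\alpha$.
\end{lemma}

\begin{proof}
Let $G$ be the multiplicative group generated by the conjugates of $\alpha$. By averaging, give $G\otimes_\zz\rr$ an inner product invariant under the Galois group of $m_\alpha$. The images of the conjugates then have equal length. If $|\rho|=\alpha$, then $\rho\bar\rho=\alpha^2$, so the image of $\alpha$ is the midpoint of those of $\rho$ and $\bar\rho$. By strict convexity the three images coincide, which means that $\rho/\alpha$ is a root of unity.

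Hence, for some $N\in\nn$, the conjugates of modulus $\alpha$ are exactly those with $\rho^N=\alpha^N$, that is, the conjugates of $\alpha$ over $F:=\qq(\alpha^N)$. Let $k$ be their number. Their product lies in $F\subseteq\rr$ and has modulus $\alpha^k$. Thus $\alpha^k\in F$, and so each of them satisfies $\rho^k=\alpha^k$. Moreover, $[\qq(\alpha):\qq(\alpha^k)]\ge[\qq(\alpha):F]=k$. Therefore $m_{\alpha^k}(x^k)$ has degree at most $\deg m_\alpha$ and must equal $m_\alpha(x)$, whence $k\mid g$.
\end{proof}

\subsection{Monogenic Semidomains}\label{sub:setup}

Until the end of Subsection~\ref{sub:ff}, we fix an algebraic number $\alpha\in(0,1)$ with no larger positive conjugate, and we set
\[
	g:=\gcd\supp m_\alpha,\qquad \eta:=\alpha^g,\qquad \lambda:=\eta^{-1},\qquad L:=\qq(\alpha),\qquad K:=\qq(\eta).
\]
Writing $m_\alpha(x)=f(x^g)$, we see that $f$ is irreducible, so $f=m_\eta$ and $x^g-\eta$ is the minimal polynomial of $\alpha$ over $K$. Every $g$th root of a conjugate of $\eta$ is a conjugate of $\alpha$. Hence $\eta$ has no larger positive conjugate either, and whatever we define or prove for $\alpha$ applies to $\eta$.

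\begin{definition}
An embedding $\sigma\colon L\to\cc$, or the place it defines, is \emph{inner} if $|\sigma(\alpha)|\le\alpha$. The other places in $\Sigma_\alpha$ are \emph{outer}, and they form the set $V_\alpha$. For $y\in L$, we set $\|y\|_\alpha:=\max\{|\sigma(y)|:\sigma\text{ is inner}\}$.
\end{definition}

The identity embedding is inner. Since $|\eta|_v=|\alpha|_v^g$, the set $V_\alpha$ consists of all the places of $L$ that lie over places in $V_\eta$.

If $\sigma$ is inner and $y\in S_\alpha$, then $|\sigma(y)|\le y$ by the triangle inequality. Now let $y$ divide $b$ in $S_\alpha^*$. Applying our upper bounds to both $y$ and $b/y$, we obtain
\begin{align}
	\frac{|\sigma(b)|}{b}\,y\le|\sigma(y)|&\le y &&\text{for every inner }\sigma,\label{eq:inner}\\
	|b|_v\le|y|_v&\le1 &&\text{for every }v\notin\Sigma_\alpha.\label{eq:finite}
\end{align}

\section{The Additive Structure}\label{sec:additive}

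In this section, we show that $S_\alpha$ contains a translate of the ball
\[
	W:=\{w\in\Za:\|w\|_\alpha\le1\}.
\]
This is an additive form of \cite[Lemma~6.6]{DGLP26}.

\begin{prop}\label{prop:ball}
There exists $h\in S_\alpha^*$ such that $h+W\subseteq S_\alpha$. In particular, $hq\in S_\alpha$ for every $q\in\Za$ with $\|q-1\|_\alpha\le1/h$.
\end{prop}

\begin{proof}
\textsc{Step 1: The base.} Take $r>\alpha$ such that $|\alpha|_v\ge r$ at every archimedean outer place. The length of the interval $(r^{-n},\alpha^{-n})$ tends to infinity with $n$. Hence, for some $n\in\nn$, it contains an integer $k$ congruent to $1$ modulo every denominator prime of $\alpha$. Then $\theta:=k\alpha^n\in S_\alpha$ satisfies
\[
	0<\theta<1\qquad\text{and}\qquad|\theta|_v>1\ \text{ for all }v\in V_\alpha.
\]

\noindent\textsc{Step 2: The digits.} The set $W$ is totally bounded for $\|\cdot\|_\alpha$, and $\Za/\theta\Za$ is finite by (F2). So we can split $W$ into finitely many nonempty pieces, each lying in one class modulo $\theta\Za$ and having diameter at most $1/\|\theta^{-1}\|_\alpha$. Let $D$ consist of one point from each piece. If $w$ and $d$ are in the same piece, then $(w-d)/\theta\in W$. Thus, starting from any $w_0\in W$, we can write
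\[
	w_i=d_i+\theta w_{i+1}\qquad\text{with }d_i\in D\text{ and }w_{i+1}\in W
\]
for every $i\in\nn_0$. As $w_j=\theta^{-j}w_0-\sum_{i<j}\theta^{i-j}d_i$, at each $v\in V_\alpha$ we have
\[
	|w_j|_v\le|\theta|_v^{-j}|w_0|_v+C_v,\qquad\text{where}\quad C_v:=\frac{\max_{d\in D}|d|_v}{|\theta|_v-1}.
\]
Therefore, for all large $j$, the element $w_j$ belongs to
\[
	E:=\{w\in W:|w|_v\le C_v+1\text{ for all }v\in V_\alpha\}.
\]
The set $E$ does not depend on $w_0$, and it is finite by (F1).
\smallskip

\noindent\textsc{Step 3: The translation.} The polynomial $1-kx^n$ is positive on $[0,\beta)$, where $\beta:=k^{-1/n}>\alpha$. By our hypothesis on $\alpha$, the polynomial $\omega_\alpha$ has no root in $[\beta,\infty)$, so $(1-kx^n)/\omega_\alpha(x)^{2n}$ is bounded there. Hence $P(x):=1-kx^n+m\,\omega_\alpha(x)^{2n}$ is positive on $[0,\infty)$ for some $m\in\nn$. By P\'olya's theorem, some $(1+x)^NP(x)$ lies in $\nn_0[x]$, and its constant term $P(0)$ is positive. Evaluating at $\alpha$ gives
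\[
	(1-\theta)(1+\alpha)^N\in1+S_\alpha.
\]
Every element of $\Za$ is a difference of elements of $S_\alpha$, so we can pick $c\in S_\alpha^*$ with $c+(D\cup E)\subseteq S_\alpha$. Set $h:=c(1+\alpha)^N$. Both $h$ and $(1-\theta)h$ lie in $c+S_\alpha$, whence
\[
	h+E\subseteq S_\alpha\qquad\text{and}\qquad(1-\theta)h+D\subseteq S_\alpha.
\]
Given $w_0\in W$, Step~2 and the first inclusion give $h+w_j\in S_\alpha$ for some $j$. The second inclusion and the identity
\[
	h+w_i=\big((1-\theta)h+d_i\big)+\theta(h+w_{i+1})
\]
then give $h+w_0\in S_\alpha$ by descending induction. For the last assertion, write $hq=h+h(q-1)$ and note that $\|h\|_\alpha=h$.
\end{proof}

As a consequence, we recover the implication from the Perron property to the valuation property in \cite[Theorem~5.6]{CGLY26}.

\begin{cor}\label{cor:perron}
If $\lambda$ is a Perron number, then $S_\eta=\zz[\eta]\cap\rr_{\ge0}$. In particular, the positive units of $\zz[\eta]$, which include $\eta$, are units of $S_\alpha$.
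\end{cor}

\begin{proof}
The identity is the only inner embedding for $\eta$, so $\|\cdot\|_\eta$ is the ordinary absolute value. By Proposition~\ref{prop:ball}, the semidomain $S_\eta$ contains $\zz[\eta]\cap[h,h+1]$ for some $h$. Being closed under adding $1$, it contains $\zz[\eta]\cap[h,\infty)$. Since $\lambda$ is an algebraic integer, dividing its monic equation by a power of $\lambda$ shows that $\lambda\in\zz[\eta]$. Thus, for positive $y\in\zz[\eta]$ and large $n$, we have $\lambda^ny\in S_\eta$, and so $y=\eta^n(\lambda^ny)\in S_\eta$.
\end{proof}

\section{The Group of Units}\label{sec:units}

We first check that $\Za$ has as many units as Theorem~\ref{thm:dirichlet} allows, where we take $\Sigma=\Sigma_\alpha$.

\begin{lemma}\label{lem:lattice}
The group $\Log\Za^\times$ is a full lattice in $H_\alpha:=\{\xi\in\rr^{\Sigma_\alpha}:\sum_vn_v\xi_v=0\}$.
\end{lemma}

\begin{proof}
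The localization of $T:=\oo_L[\alpha]$ at a nonzero prime $\mathfrak p$ of $\oo_L$ is $L$ if $\mathfrak p$ is a denominator prime, and it is $(\oo_L)_{\mathfrak p}$ otherwise. As $T$ is the intersection of these localizations, $T^\times$ is the group of $\Sigma_\alpha$-units. Take $m\in\nn$ with $m\oo_L\subseteq\Za$, so that $mT\subseteq\Za$. By (F2), the group $(T/mT)^\times$ has finite order $N$. Then $u^{\pm N}\in1+mT\subseteq\Za$ for all $u\in T^\times$. Hence $N\Log T^\times\subseteq\Log\Za^\times\subseteq\Log T^\times$, and Theorem~\ref{thm:dirichlet} applies.
\end{proof}

The units of $S_\alpha$ are more restricted, as the next two lemmas show.

\begin{lemma}\label{lem:units}
If $u\in S_\alpha^\times$, then $u^g\in K$.
\end{lemma}

\begin{proof}
Let $\zeta$ be a primitive $g$th root of unity. Then $\alpha\mapsto\zeta\alpha$ defines an inner embedding. Writing $u=f(\alpha)$ with $f\in\nn_0[x]$, we obtain $|f(\zeta\alpha)|=f(\alpha)$ from~\eqref{eq:inner} with $b=1$. Equality in the triangle inequality forces all the exponents in $\supp f$ to be congruent modulo $g$. Thus $u\in\alpha^iK$ for some $i$.
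\end{proof}

\begin{lemma}\label{lem:nonperron}
If $\lambda$ is not a Perron number, then the divisors of each $b\in S_\alpha^*$ lie in a compact subset of $(0,\infty)$. In particular, $S_\alpha^\times=\{1\}$.
\end{lemma}

\begin{proof}
Suppose that the first assertion fails for $b$. Since $y\mapsto b/y$ permutes the divisors of $b$, some of them are arbitrarily close to $0$. If $f\in\nn_0[x]$ and $f(\alpha)<\alpha^n$, then $x^n$ divides $f$. Hence $\alpha^n$ divides $b$ for every $n\in\nn$.

Now take $y=\alpha^n$ in~\eqref{eq:inner} and~\eqref{eq:finite}, and let $n\to\infty$. From~\eqref{eq:finite}, we get $|\alpha|_v\ge1$ at every finite place, so $\lambda$ is an algebraic integer. From~\eqref{eq:inner}, we get $|\rho|\ge\alpha$ for every conjugate $\rho$ of $\alpha$. By Lemma~\ref{lem:circle}, each conjugate $\rho^{-g}$ of $\lambda$ therefore equals $\lambda$ or has smaller modulus. Thus $\lambda$ is a Perron number, a contradiction. The case $b=1$ shows that $S_\alpha^\times$ is a bounded subgroup of $\rr_{>0}$, so it is trivial.
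\end{proof}

\section{The Finite and Bounded Factorization Properties}\label{sec:ff}

\subsection{The Finite Factorization Property}\label{sub:ff}

We need one criterion for a set of divisors to be finite and one way to produce infinitely many divisors.

\begin{lemma}\label{lem:few}
Let $Y$ be a set of divisors of $b\in S_\alpha^*$. If all but at most one of the $|V_\alpha|+1$ functions
\[
	y\mapsto\log y\qquad\text{and}\qquad y\mapsto\log|y|_v\quad(v\in V_\alpha)
\]
are bounded on $Y$, then $Y$ is finite.
\end{lemma}

\begin{proof}
By~\eqref{eq:inner}, the difference $\log|y|_v-\log y$ is bounded on $Y$ at each inner place. By~\eqref{eq:finite}, the sum $\sum_{v\notin\Sigma_\alpha}n_v\log|y|_v$ is also bounded on $Y$. Let $\nu\ge1$ be the number of inner embeddings. The product formula shows that
\[
	\nu\log y+\sum_{v\in V_\alpha}n_v\log|y|_v
\]
is bounded on $Y$. Hence all the listed functions are bounded. Then $Y$ is bounded at every place in $\Sigma_\alpha$, and (F1) applies.
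\end{proof}

\begin{lemma}\label{lem:many}
If there are distinct $v,v'\in V_\alpha$ with $|u|_v=|u|_{v'}$ for all $u\in S_\alpha^\times$, then $S_\alpha$ is not an FFS.
\end{lemma}

\begin{proof}
Take $\xi\in H_\alpha$ with $\xi_v>0>\xi_{v'}$ and all other coordinates zero. By Lemma~\ref{lem:lattice}, there is a sequence $(u_j)_{j\ge1}$ in $\Za^\times$ such that $\Log u_j-j\xi$ is bounded. Then $|u_j|_v/|u_j|_{v'}\to\infty$, while $\sigma(u_j)$ stays in a compact subset of $\cc^\times$ for every inner $\sigma$. After passing to a subsequence, we may assume that $\sigma(u_j)$ converges in $\cc^\times$ for every inner $\sigma$.

Let $h$ be as in Proposition~\ref{prop:ball}. For a fixed large $i$, the units $q_j:=u_j/u_i$ satisfy $\|q_j^{\pm1}-1\|_\alpha\le1/h$ for all $j\ge i$. So both factors in
\[
	h^2=(hq_j)(hq_j^{-1})
\]
belong to $S_\alpha$. The ratio $|y|_v/|y|_{v'}$ is constant on associate classes, and it is unbounded on the divisors $hq_j$. Hence $h^2$ has infinitely many pairwise nonassociate divisors.
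\end{proof}

We can now prove the characterization of Dani, Gotti, Li, and Paladiya.

\begin{theorem}[{\cite[Theorem~6.9]{DGLP26}}]\label{thm:main}
Suppose that $\alpha\in(0,1)$ is algebraic and is the largest of its positive conjugates. Put $g:=\gcd\supp m_\alpha$, $\lambda:=\alpha^{-g}$, $K:=\qq(\lambda)$, and $L:=\qq(\alpha)$. Write $e$ for the number of conjugates of $\alpha$ of modulus greater than $\alpha$, counted up to complex conjugation, and $s$ for the number of denominator primes of $\alpha$ in $\oo_L$.
\begin{enumerate}
	\item[(1)] When $\lambda$ is not a Perron number, $S_\alpha$ is an FFS if and only if $e+s\le1$.
	\smallskip

	\item[(2)] When $\lambda$ is a Perron number, $S_\alpha$ is an FFS if and only if one of the following holds:
	\begin{itemize}
		\item $g=1$;
		\item $g=2$, $K$ is totally real, and $\lambda\oo_K$ and $\lambda\oo_L$ have equally many distinct prime divisors;
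		\item $g\ge3$, $K=\qq$, and $\lambda\oo_K$ and $\lambda\oo_L$ have equally many distinct prime divisors.
	\end{itemize}
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Observe that $|V_\alpha|=e+s$. By Lemma~\ref{lem:nonperron}, the function $\log y$ is bounded on the divisors of any given element, and $S_\alpha^\times=\{1\}$. If $e+s\le1$, then $S_\alpha$ is an FFS by Lemma~\ref{lem:few}. If $e+s\ge2$, then Lemma~\ref{lem:many} applies to any two outer places, so $S_\alpha$ is not an FFS.
\smallskip

(2) We first reduce the statement to a count of places.
\smallskip

\noindent\textsc{Claim.} $S_\alpha$ is an FFS if and only if every place in $V_\eta$ has only one extension to $L$.
\smallskip

\noindent\textsc{Proof of Claim.} Two extensions of a place in $V_\eta$ belong to $V_\alpha$, and they agree on $S_\alpha^\times$ by Lemma~\ref{lem:units}. So the condition is necessary by Lemma~\ref{lem:many}.

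Conversely, suppose that it holds, so that restriction identifies $V_\alpha$ with $V_\eta$. As $\lambda$ is a Perron number, $\Sigma_\eta\setminus V_\eta$ consists of the identity place alone. Deleting that coordinate maps $H_\eta$ isomorphically onto $\rr^{V_\eta}$. By Lemma~\ref{lem:lattice} for $\eta$, the vectors $(\log|u|_v)_{v\in V_\alpha}$ with $u\in\zz[\eta]^\times$ thus form a full lattice in $\rr^{V_\alpha}$. For each such $u$, one of $\pm u$ is a unit of $S_\alpha$ by Corollary~\ref{cor:perron}. Hence every divisor of a given $b\in S_\alpha^*$ has an associate $y$ for which $(\log|y|_v)_{v\in V_\alpha}$ lies in a fixed bounded fundamental domain. By Lemma~\ref{lem:few}, there are finitely many such $y$, and the claim follows.
\smallskip

If $g=1$, then $L=K$ and we are done, so assume that $g\ge2$. The finite places in $V_\eta$ are the prime divisors of $\lambda\oo_K$, and their extensions are the prime divisors of $\lambda\oo_L$. Therefore they all extend uniquely if and only if these two ideals have equally many distinct prime divisors.

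The archimedean places in $V_\eta$ are given by the embeddings $\tau\colon K\to\cc$ other than the identity. The extensions of $\tau$ to $L$ correspond to the $g$ roots of $x^g-\tau(\eta)$. If $\tau$ is not real, then no two of them are complex conjugate embeddings, and we get $g$ places. If $\tau$ is real, then $\tau(\eta)<0$, because $|\tau(\eta)|>\eta$ and $\eta$ has no larger positive conjugate. In this case at most one of the roots is real, and we get $\lceil g/2\rceil$ places. So the place of $\tau$ extends uniquely if and only if $g=2$ and $\tau$ is real. Requiring this of every $\tau$ other than the identity means that $K$ is totally real when $g=2$, and that $K=\qq$ when $g\ge3$.
\end{proof}

\begin{example}
Let $\alpha=a/b$ for coprime integers $1<a<b$. Then $\lambda=b/a$ is not a Perron number, $e=0$, and $s$ is the number of primes dividing $b$. So $S_\alpha$ is an FFS exactly when $b$ is a prime power, in agreement with~\cite{DGZ26}.

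Now let $\alpha=1/\sqrt n$ for a nonsquare $n\in\nn$. Then $g=2$, $\lambda=n$, and $K=\qq$. So $S_\alpha$ is an FFS exactly when no prime divisor of $n$ splits in $\qq(\sqrt n)$. This holds for $n=2$ and fails for $n=98$, as $7$ splits in $\qq(\sqrt2)$. \hfill$\blacksquare$
\end{example}

\subsection{The Bounded Factorization Property}

We conclude by showing that the same tools give the companion result of~\cite{DGLP26}. The construction of the chain below is theirs.

\begin{theorem}[{\cite[Theorem~6.8]{DGLP26}}]
For every algebraic number $\alpha$, the semidomain $S_\alpha$ is a BFS if and only if it satisfies the ACCP.
\end{theorem}

\begin{proof}
If $\alpha$ has no conjugate in $[0,\infty)$, then P\'olya's theorem applied to $\omega_\alpha$ gives $0\in1+S_\alpha$, so $S_\alpha=\Za$. This ring is an FFS because, by (F2), a nonzero element lies in finitely many ideals. Otherwise, since conjugates generate isomorphic semidomains, we may assume that $\alpha$ is the largest of its nonnegative conjugates. If $\alpha=0$ or $\alpha\ge1$, then $S_\alpha^*\subseteq[1,\infty)$ has finitely many points in each bounded interval, and again $S_\alpha$ is an FFS. So we are left with the setting of Subsection~\ref{sub:setup}.

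Suppose that $S_\alpha$ satisfies the ACCP but is not a BFS. Then some $b\in S_\alpha^*$ has arbitrarily long chains of divisors, each properly dividing the next. After multiplying their terms by units, we may assume that all of them lie in one compact subset of $(0,\infty)$: use powers of $\eta$ if $\lambda$ is a Perron number, and Lemma~\ref{lem:nonperron} otherwise. By~\eqref{eq:inner}, their images under the inner embeddings lie in a compact subset of $\cc^\times$. By (F2), they generate only finitely many principal ideals of $\Za$. Given $\varepsilon>0$, a long enough chain therefore has two terms whose quotient $q$ satisfies
\[
	q\in\Za,\qquad q^{-1}\in S_\alpha\setminus S_\alpha^\times,\qquad\|q-1\|_\alpha<\varepsilon.
\]
With $h$ as in Proposition~\ref{prop:ball}, choose such quotients $q_1,q_2,\dots$ with $\prod_n(1+\|q_n-1\|_\alpha)\le1+1/h$. Then $\|q_1\cdots q_n-1\|_\alpha\le1/h$, so $hq_1\cdots q_n\in S_\alpha$ for every $n\in\nn$. These elements generate a strictly ascending chain of principal ideals, a contradiction.
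\end{proof}

\end{document}
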